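\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Clin}{C_{\rm lin}}
\newcommand{\Csum}{C_{\rm sum}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Linear Capacity of the $K$-User Interference Channel with Delayed CSIT: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the largest sum rate of linear coding on the $K$-user Rayleigh fading interference channel with delayed CSIT. For every $K$ and every signal-to-noise ratio $P\ge\max\{1,\log K\}$, it is of order
$\frac{K}{\log K}\log\big(1+\sqrt{P/K}\,\log K\big)$.
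Linear coding therefore has order $K/\log K$ degrees of freedom, yet its sum rate is only of order $\sqrt{KP}$ until $P$ is nearly $K$. The converse rests on a new inequality for the volume of the desired signal spaces under arbitrary causal precoding. We also show that the square-root law is caused by linearity. At any fixed $P\ge1$, nonlinear codes outperform all linear strategies by a factor $K^{1/2-o(1)}$. With instantaneous CSIT, this factor is bounded.
\end{abstract}

\section{Introduction}

In the $K$-user interference channel, $K$ single-antenna transmitters each send a message to their own receiver over a shared medium. If the transmitters know the current channel gains, linear precoding is essentially sufficient. It attains the optimal $K/2$ degrees of freedom (DoF)~\cite{CJ}, and ergodic interference alignment gives every user about half of its interference-free rate at every SNR~\cite{NGJV}.

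In fast fading, channel state information at the transmitters (CSIT) is outdated when it arrives. Maddah-Ali and Tse~\cite{MAT} proved that such delayed CSIT still gives a $K$-antenna broadcast channel $K/H_K$ DoF, where $H_K=1+\frac12+\dots+\frac1K$. Gains for distributed transmitters were found in~\cite{MJS,GMK,AGK}. It was conjectured in~\cite{AGK} that the DoF of the interference channel stays bounded in $K$, but Castanheira, Silva and Gameiro~\cite{CSG} later achieved order $\sqrt K$ DoF.

For the converse, Lashgari, Avestimehr and Suh~\cite{LAS} proved a rank inequality for two distributed transmitters. It shows that linear coding achieves at most $6/5$ DoF on the $X$-channel and at most $9/7$ DoF on the three-user interference channel. They raised three further problems: to treat $K$ users, to pass from the dimension of the desired signal spaces to their volume (that is, to finite SNR), and to remove the restriction to linear codes.

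This paper solves the volume problem for $K$ users up to a constant factor, whenever the SNR $P$ is at least $\log K$. The answer differs sharply from what DoF suggests. The best linear sum rate grows like $(K/\log K)\log P$ as $P\to\infty$, which matches the order of the broadcast bound. For $P\le K/\log^2K$, however, it is only of order $\sqrt{KP}$, whatever the block length.

The main tool is a ``Volume Inequality''. Suppose a genie reveals a total of about $r$ nats per slot about the transmitted signals. We show that the unrevealed part of each desired signal can be imitated by a small change in the symbols of the interferers. Since the transmitters cannot anticipate the channel phases, this change leaks into the other slots incoherently, with total energy about $KP/r$ per slot. The sum rate is then at most about $r+KP/r$.

We then give a modulo-arithmetic code that exceeds this limit by a factor $K^{1/2-o(1)}$ at fixed SNR. Thus, with delayed CSIT, linear coding is order-optimal in DoF but polynomially suboptimal in rate.

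{\bf Other Related Results.}
Finite-SNR rates with delayed CSIT were studied for the two-user broadcast channel in~\cite{VMA}. Our schemes pair time slots according to their channel matrices. This idea comes from~\cite{NGJV}, and it was considered with delayed feedback in~\cite{KC}. Here the pairs are chosen after both members have been transmitted, and the step is repeated $\log_2K$ times. Modulo operations at the receivers are familiar from lattice alignment and compute-and-forward~\cite{BPT,NG}, and our digit splitting resembles the bit decomposition used to control noise growth in homomorphic encryption~\cite{BV}. The converse uses the broadcast argument of~\cite{MAT} and a matrix martingale inequality of Tropp~\cite{Tropp}.

{\bf Notation.}
Logarithms are natural unless a base is shown. The letters $c$ and $C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Throughout, $L=\lceil\log_2K\rceil$.

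\section{System Model \& Main Results}

There are $K\ge2$ transmitter--receiver pairs. At time $t$, receiver $\mathrm{Rx}_j$ observes
\begin{equation}
y_j(t)=\sum_{k=1}^K g_{jk}(t)x_k(t)+z_j(t).
\end{equation}
All gains and noises are independent $\mathcal{CN}(0,1)$ variables. Let $G(t)=[g_{jk}(t)]$ and $\G^t=(G(1),\dots,G(t))$. The input $x_k(t)$ of $\mathrm{Tx}_k$ is a function of its own message and of $\G^{t-1}$. In a block of length $n$ it satisfies $\sum_t\E|x_k(t)|^2\le nP$. The receivers know $\G^n$. We denote the sum capacity by $\Csum(K,P)$.

As in~\cite{LAS}, a \emph{linear strategy} sends $x_k=V_ks_k\in\mathbb C^n$, where the $t$-th row $v_k(t)$ of $V_k$ is a function of $\G^{t-1}$. The symbol vectors $s_k\sim\mathcal{CN}(0,I)$ are independent and may have any length, and $\E\|V_k\|_F^2\le nP$. Let $G_{jk}=\operatorname{diag}(g_{jk}(1),\dots,g_{jk}(n))$, and put
\begin{equation}
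\Sigma_j=I+\sum_{k\ne j}G_{jk}V_kV_k^*G_{jk}^*,\qquad
M_j=V_j^*G_{jj}^*\Sigma_j^{-1}G_{jj}V_j .
\end{equation}

\begin{definition}
The linear sum capacity $\Clin(K,P)$ is the supremum, over all $n$ and all linear strategies, of
\begin{equation}\label{rate}
\frac1n\sum_j I(s_j;y_j\mid\G^n)=\frac1n\sum_j\E\log\det(I+M_j).
\end{equation}
\end{definition}

This is the usual rate of linear precoding, and it dominates the rates of zero-forcing and MMSE reception. Random coding over independent blocks shows that $\Clin\le\Csum$. Define
\begin{equation}
\Psi(K,P)=\frac{K}{\log K}\log(1+\eta),\qquad \eta=\sqrt{P/K}\,\log K .
\end{equation}

\begin{theorem}\label{thm1}
Let $K\ge2$ and $P\ge1$. If $P\ge\log K$, then
\begin{equation}
\Clin(K,P)\asymp\Psi(K,P).
\end{equation}
If $P\le\log K$, then $c\sqrt{KP}\le\Clin(K,P)\le C\sqrt K\,(P\log K)^{1/4}$.
\end{theorem}

In particular, $\Clin\asymp\sqrt{KP}$ for $\log K\le P\le K/\log^2K$. For a given linear strategy and $\theta>0$, let
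\begin{equation}
F(\theta)=\frac1n\sum_j\E\log\det(I+\theta M_j).
\end{equation}
This is the sum rate when the power of each desired signal is multiplied by $\theta$ and the interference is unchanged. The converse is based on the following lemma.

\begin{lemma}[Volume Inequality]\label{vol}
For every linear strategy, every $0<\theta\le1$ and every $r$ with $\sqrt K\le r\le KP$,
\begin{equation}
F(\theta)\le C\Big(r+\frac{\theta KP}{r}+\frac{K\sqrt{\theta P\log K}}{r}\Big).
\end{equation}
\end{lemma}

\begin{remark}
The lemma allows arbitrary scheduling, power control and dependence on past gains. It fails with instantaneous CSIT, where the linear scheme of~\cite{NGJV} has sum rate $\frac K2\E\log(1+2P|g_{11}|^2)$.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}

\subsection{Achievability}\label{ach}

We begin with a step that is used again in Section~\ref{nonlin}. Fix a rule that assigns to each channel matrix a \emph{label} from a countable set of $K\times K$ matrices. Let $\pi$ denote the law of the label of $G(t)$, and also the product law on sequences of labels.

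An \emph{item of order $p$} is a vector $u$ of length $K$, whose $k$-th entry is known to $\mathrm{Tx}_k$, together with a sequence of $2^p$ labels determined by past gains. For each of its labels $B$, the item carries the \emph{demand} $Bu$: each $\mathrm{Rx}_j$ wants the $j$-th entry of $Bu$.

Let $N\to\infty$ with all other parameters fixed. A \emph{typical list of order $p$} has at most $N/2^p$ items of order $p$, and for each label sequence $b$ it has $(\pi(b)+o(1))N/2^p$ items with that sequence. Here and below, $o(\cdot)$ terms in $N$ are understood in probability.

\begin{lemma}[Pairing]\label{pair}
Given a typical list of order $p$, transmit the vector of each item in $2^p$ new slots, using at most $N$ slots in total. Then all but $o(N)$ items can be paired, as a function of the gains, with the following properties.
\begin{enumerate}
\item For each pair $\{u,u'\}$ and each label $B$ of $u$, there is a slot with label $B$ in which $u'$ was sent. Distinct demands are assigned distinct slots.
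\item The vectors $u+u'$, each carrying the labels of both $u$ and $u'$, form a typical list of order $p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put an item in class $(b,b')$ if its label sequence is $b$ and its new slots have label sequence $b'$. The new gains are independent of the list. Hence this class has $(\pi(b)\pi(b')+o(1))N/2^p$ members, an expression symmetric in $b$ and $b'$.

Match class $(b,b')$ with class $(b',b)$ as far as possible, and match class $(b,b)$ within itself. Finitely many classes carry all but an arbitrarily small part of the mass, so $o(N)$ items remain unmatched. Property 1 holds by construction. Concatenating the two label sequences in alternating order gives property 2.
\end{proof}

Each old demand is thus a new demand minus a quantity that the receivers have already observed in noise:
\begin{equation}\label{swap}
Bu=B(u+u')-Bu'.
\end{equation}

For the linear scheme, the label of a matrix is obtained by rounding its entries to $\delta\mathbb Z[i]$, with $\delta$ small. Put $P_0=P/6$ and $m=\lceil C_0(\log K+\sqrt{K/P})\rceil$, where $C_0$ is a large absolute constant.

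\emph{Opening stage.} There are $N$ groups of $m$ slots. In each group, every $\mathrm{Tx}_k$ sends $\sqrt{P_0}\,s_k$ in all $m$ slots, where $s_k$ is a fresh scalar symbol. Receiver $j$ forms
\[
\bar y_j=\frac1{\sqrt{mP_0}}\sum_{t}\frac{\overline{g_{jj}(t)}}{|g_{jj}(t)|}\,y_j(t)
=h_js_j+\sum_{k\ne j}\hat G_{jk}s_k+\bar z_j .
\]
Here $h_j=m^{-1/2}\sum_t|g_{jj}(t)|$, and $\bar z_j$ has variance $1/P_0$. Given the direct gains, the $\hat G_{jk}$ with $k\neq j$ are i.i.d.\ $\mathcal{CN}(0,1)$. Define $\hat G_{jj}$ as the direct gain in the first slot of the group. Then $\hat G$ has the law of $G(t)$. The vectors $s=(s_1,\dots,s_K)^\top$, each with the label of its $\hat G$, form a typical list of order $0$, and
\begin{equation}\label{clean}
\bar y_j-(\hat Gs)_j=(h_j-\hat G_{jj})s_j+\bar z_j .
\end{equation}

\emph{Pairing stages.} For $p=0,\dots,L-1$, apply Lemma~\ref{pair}, scaling the transmitted vectors by $\alpha_p$, where $\alpha_p^2=mP_02^{-(L+p)/2}$.

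\emph{Closing stage.} At most $N/2^L\le N/K$ items remain. For each of them, every transmitter in turn sends its entry twice, scaled by $\sqrt{mP_0}$, while the others are silent.

This is a linear strategy of length $n=(m+L+2)N$. An entry of order $p$ has variance $2^p$. The energy of each transmitter is therefore at most
\[
mP_0N\Big(1+\sum_{p<L}2^{(p-L)/2}+2\Big)\le nP .
\]

All but $o(N)$ groups are paired at every stage. For such a group, repeated use of~\eqref{swap} writes its demand as $B$ times a final vector, minus one observed term from each stage. Estimating $(\hat Gs)_j$ in this way incurs three errors.
\begin{itemize}
\item The observed terms contribute noise of variance $\sum_{p<L}\alpha_p^{-2}\le CK/(mP)$.
\item The final vector is estimated by combining the two receptions of each entry. Since $\E(|g|^2+|g'|^2)^{-1}=1$ for independent gains $g,g'$, this contributes mean-square error at most $CK/(mP)$.
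\item The mean-square error due to rounding tends to zero with $\delta$.
\end{itemize}
By~\eqref{clean}, $\mathrm{Rx}_j$ obtains $(h_j-\hat G_{jj})s_j$ with mean-square error at most $\epsilon=C(1/P+K/(mP))$, where unpaired groups count as zero error.

By Markov's inequality, the mean-square error given $\G^n$ is at most $8\epsilon$ with probability at least $7/8$. Since $\E|g|=\sqrt\pi/2$ and $C_0$ is large, $|h_j-\hat G_{jj}|^2\ge m/4$ with probability at least $3/4$. For large $N$, on average at least half of the groups are paired throughout and satisfy both conditions. In each of these, $s_j$ is estimated with conditional mean-square error at most $32\epsilon/m$. The symbols are independent, so their mutual informations can be added to give
\[
\Clin\ge\frac{K}{2(m+L+2)}\log\Big(c\min\{mP,\;m^2P/K\}\Big).
\]

Now $m\ge C_0\sqrt{K/P}\,(1+\eta)$. For large $C_0$ the logarithm is thus at least $1+\log(1+\eta)$. Also $m+L+2\le C(1+1/\eta)\log K$. Using $\eta\ge\log(1+\eta)$, we get
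\[
\Clin\ge \frac{cK}{\log K}\cdot\frac{\eta}{1+\eta}\big(1+\log(1+\eta)\big)\ge c\,\Psi(K,P)
\]
for all $P\ge1$. When $P\le\log K$, the number $\eta$ is bounded and $\Psi\asymp\sqrt{KP}$. This proves both lower bounds.

\subsection{Converse}

Besides Lemma~\ref{vol}, we need two lemmas. The first is a finite-SNR form of the bound in~\cite{MAT}. Its proof is included in Appendix~\ref{appB}.

\begin{lemma}\label{bc}
Keep only $K'$ of the users, and let the noise variance be $\sigma^2$. For independent messages $W_j$ and arbitrary encoders that depend on the past gains of the whole network,
\[
\sum_jI(W_j;y_j\mid\G^n)\le\frac{nK'}{H_{K'}}\log\Big(1+\frac{K'P}{\sigma^2}\Big).
\]
\end{lemma}

The second says that, for linear strategies, a bound of the same order survives a large amplification of the desired signals.

\begin{lemma}\label{amp}
Every linear strategy satisfies $F(\sqrt K/2)\le 2K\log(1+2KP)/\log K$.
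\end{lemma}

\begin{proof}
Keep a uniformly random set $\mathcal S$ of $K'=\lceil\sqrt K\rceil$ users, and take $\sigma^2=(K'-1)/(K-1)\le2/\sqrt K$. Given $j\in\mathcal S$, the interference-plus-noise covariance at $\mathrm{Rx}_j$ has average $\sigma^2\Sigma_j$ over $\mathcal S$. For $Q\succeq0$, the function
\[
\log\det(\Sigma+Q)-\log\det\Sigma=\int_0^1\tr\big(Q(\Sigma+wQ)^{-1}\big)\,dw
\]
is convex in $\Sigma\succ0$, because matrix inversion is operator convex. By Jensen's inequality, the average sum rate in $\mathcal S$ is at least $(K'/K)F(\sigma^{-2})$. Apply Lemma~\ref{bc}, using $K'/\sigma^2\le2K$, $H_{K'}\ge\frac12\log K$ and the monotonicity of $F$.
\end{proof}

We now prove the upper bounds in Theorem~\ref{thm1}. For bounded $K$ they follow from $\Clin\le K\log(1+P)$, so let $K$ be large.

If $1\le P\le\log K$, apply Lemma~\ref{vol} with $\theta=1$ and $r=\sqrt K(P\log K)^{1/4}$. If $\log K\le P\le K/\log^2K$, apply it with $\theta=1$ and $r=\sqrt{KP}\asymp\Psi$. In both cases $F(1)\le Cr$, as required.

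Finally, let $P>K/\log^2K$, so that $\eta>1$. Put $\theta_0=\eta^{-2}$ and $\theta_1=\sqrt K/2$. Lemma~\ref{vol} with $r=K/\log K$ gives $F(\theta_0)\le CK/\log K$. The function $F$ is convex in $\log\theta$, since each eigenvalue of each $M_j$ contributes a convex function. Hence
\[
F(1)\le F(\theta_0)+\frac{\log(1/\theta_0)}{\log(\theta_1/\theta_0)}F(\theta_1).
\]
Since $KP\le K^2/\theta_0$, we have $\log(1+2KP)\le C\log(\theta_1/\theta_0)$. Lemma~\ref{amp} now gives
\[
F(1)\le\frac{CK}{\log K}(1+\log\eta)\le C\,\Psi(K,P).
\]
This proves Theorem~\ref{thm1}, given Lemma~\ref{vol}.

\subsection{Proof of Lemma~\ref{vol}}

The function $F$ depends only on the matrices $V_kV_k^*$. Applying Gram--Schmidt to the rows of $V_k$ in time order preserves these matrices and preserves causality. We may therefore assume that each $V_k$ is $n\times n$.

Let $\F_t$ be the $\sigma$-field generated by $\G^{t-1}$ and the direct gains $g_{kk}(t)$, $1\le k\le K$. The cross gains at time $t$ are independent of $\F_t$ and of one another. We omit the argument $t$ when it is clear.

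For a matrix $Y$, put $J(Y)=\log\det(I+Y^*Y)$. We use
\begin{equation}\label{J}
J(Y)\le\|Y\|_F^2,\qquad J(Y)\le\|Y\|_1,\qquad J\Big(\sum_{i=1}^pY_i\Big)\le p\sum_{i=1}^pJ(Y_i),
\end{equation}
where $\|\cdot\|_1$ is the sum of the singular values. The first two follow from $\log(1+x^2)\le\min\{x^2,x\}$. The third follows from $(\sum Y_i)^*(\sum Y_i)\preceq p\sum Y_i^*Y_i$ and the subadditivity of $\log\det(I+\cdot)$ on positive semidefinite matrices.

\emph{Step 1: an adaptive genie.}
Start from $\Pi_k(0)=I$. At time $t$, put $q_k=v_k(t)\Pi_k(t-1)v_k(t)^*$, and let $\lambda=\lambda(t)>0$ solve
\begin{equation}\label{level}
\sum_k\log(1+q_k/\lambda)=r .
\end{equation}
If all $q_k$ vanish, call the slot \emph{idle} and put $\lambda=1$. Define
\[
\mu_k=1+|g_{kk}(t)|^2,\qquad \sigma_k^2=\frac{\lambda}{\mu_k},\qquad
a_k(t)=\frac{v_k(t)\Pi_k(t-1)}{\sqrt{\sigma_k^2+q_k}},\qquad
\Pi_k(t)=\Pi_k(t-1)-a_k(t)^*a_k(t).
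\]
The genie gives $\mathrm{Rx}_k$ the sequence $\tilde x_k(t)=x_k(t)+\sigma_k(t)\nu_k(t)$, where the $\nu_k(t)$ are independent $\mathcal{CN}(0,1)$ variables. By Gaussian conditioning, $\Pi_k(t)$ is the covariance of $s_k$ given $\G^n$ and $\tilde x_k(1),\dots,\tilde x_k(t)$. In particular $0\prec\Pi_k(t)\preceq I$, and all $v_k(t)$ vanish in an idle slot.

The quantities $q_k$ and $\lambda$ depend only on $\G^{t-1}$. Since $\E\mu_k=2$ and $\log(1+\mu x)\le\mu\log(1+x)$ for $\mu\ge1$,
\begin{equation}\label{genie}
\sum_kI(s_k;\tilde x_k\mid\G^n)=\sum_{t,k}\E\log(1+\mu_kq_k/\lambda)\le2rn .
\end{equation}

Let $A_k$ be the matrix with rows $a_k(t)$. Put $p_k=q_k/(\lambda+q_k)$ and $Z=\sum_k\mu_kp_k$. By~\eqref{level}, $\sum_kp_k\le r$. The recursion for $\Pi_k$ gives
\begin{equation}\label{A}
\|A_k\|\le1,\qquad \sum_k|a_k(t)|^2\le Z(t),\qquad
\sum_{t>s}|v_k(s)a_k(t)^*|^2\le v_k(s)\Pi_k(s)v_k(s)^*\le\lambda(s)p_k(s).
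\end{equation}
Indeed, $A_k^*A_k=I-\Pi_k(n)$, $|a_k|^2\le q_k/(\sigma_k^2+q_k)$, and $v_k(s)\Pi_k(s)v_k(s)^*=q_k\sigma_k^2/(\sigma_k^2+q_k)$. Moreover, since $\log(1+x)\le x/\sqrt{1+x}$, the number $\kappa_k=v_k(t)a_k(t)^*=q_k/\sqrt{\sigma_k^2+q_k}$ satisfies
\begin{equation}\label{kappa}
\sqrt\lambda\,\log(1+q_k/\lambda)\le\kappa_k\le|v_k(t)| .
\end{equation}

\emph{Step 2: the unrevealed signal.}
Stack $s_j$ and $\nu_j$ into $\omega_j\sim\mathcal{CN}(0,I_{2n})$. Define the $\F_t$-measurable row vector $d_j(t)$ by
\[
d_j(t)\omega_j=g_{jj}(t)\big(x_j(t)-\E[x_j(t)\mid\tilde x_j(1),\dots,\tilde x_j(t),\G^n]\big),
\]
and let $D_j$ have rows $d_j(t)$. Then
\begin{equation}\label{d}
|d_j(t)|^2\le\lambda\min\{1,\mu_jp_j\},\qquad \sum_t\frac{d_j(t)^*d_j(t)}{\lambda(t)}\preceq4I .
\end{equation}
The first bound follows from $|d_j|^2=|g_{jj}|^2\sigma_j^2q_j/(\sigma_j^2+q_j)$ and $|g_{jj}|^2\sigma_j^2\le\lambda$.

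For the second, the estimation error above equals $\sigma_j(t)(\hat\nu_j(t)-\nu_j(t))$, where $\hat\nu_j(t)$ is the conditional mean of $\nu_j(t)$ given the same observations. As $\nu_j(t)$ is independent of the earlier observations, the $\hat\nu_j(t)$ are orthogonal given $\G^n$, with variances at most one. So the maps $\omega_j\mapsto\hat\nu_j$ and $\omega_j\mapsto\nu_j$ both have norm at most one, which gives the bound.

Subtracting the conditional means from the received signal leaves $\sqrt\theta D_j\omega_j$ plus independent Gaussian noise of covariance $\Sigma_j$. The chain rule for mutual information and~\eqref{genie} therefore yield
\begin{equation}\label{reduce}
nF(\theta)\le2rn+\sum_j\E J\big(\sqrt\theta\,\Sigma_j^{-1/2}D_j\big).
\end{equation}

\emph{Step 3: imitation by the interferers.}
For $k\ne j$, let $\Phi_{jk}$ be the diagonal matrix with entries $\phi_{jk}(t)=\overline{g_{jk}(t)}/|g_{jk}(t)|$, and define
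\[
T_j=\sum_{k\ne j}G_{jk}V_kA_k^*\Phi_{jk}.
\]
Column $t$ of $T_j$ is the change at $\mathrm{Rx}_j$ when each interfering vector $s_k$ is shifted by $\phi_{jk}(t)a_k(t)^*$. These shifts add coherently in slot $t$, where the entry is $\sum_{k\ne j}|g_{jk}(t)|\kappa_k$. Write
\[
T_j=\Delta_j+T_j^0+T_j^-+T_j^+ .
\]
Here $\Delta_j$ is diagonal with entries $\Delta_j(t)=\frac{\sqrt\pi}2\sum_{k\ne j}\kappa_k$, the conditional means of the diagonal entries given $\F_t$. The matrix $T_j^0$ is the rest of the diagonal, and $T_j^-$ and $T_j^+$ are the strictly lower and strictly upper triangular parts.

Call $(j,t)$ \emph{covered} if $\sum_{k\ne j}\log(1+q_k/\lambda)\ge r/2$. By~\eqref{level}, a slot that is not idle has at most one uncovered $j$. By~\eqref{kappa},
\begin{equation}\label{Delta}
\Delta_j(t)\ge r\sqrt{\lambda(t)}/3\quad\text{when $(j,t)$ is covered}.
\end{equation}
Let $X_j$ have rows $\xi_j(t)=d_j(t)/\Delta_j(t)$ when $(j,t)$ is covered and $Z(t)\le3r$, and zero rows otherwise. These rows are $\F_t$-measurable. By~\eqref{d} and~\eqref{Delta},
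\begin{equation}\label{X}
\sum_j|\xi_j(t)|^2\le\rho:=\frac{27}r,\qquad \|X_j\|^2\le\frac{36}{r^2}.
\end{equation}
With $D_j'=D_j-\Delta_jX_j$, we obtain
\begin{equation}\label{five}
D_j=T_jX_j+D_j'-T_j^0X_j-T_j^-X_j-T_j^+X_j .
\end{equation}
The first term is the imitation, and the other four make up its error. The next lemma, proved in Appendix~\ref{appA}, bounds all five.

\begin{lemma}\label{leak}
Under the assumptions of Lemma~\ref{vol},
\begin{align}
&\sum_j\E\|\Sigma_j^{-1/2}T_jX_j\|_F^2\le Cn,\qquad
\sum_j\E\big(\|D_j'\|_F^2+\|T_j^0X_j\|_F^2\big)\le\frac{CnKP}r,\label{L1}\\
&\sum_j\E J\big(\sqrt\theta\,T_j^-X_j\big)\le Cn\Big(r+\frac{\theta KP}r\Big),\label{L2}\\
&\sum_j\E J\big(\sqrt\theta\,\Sigma_j^{-1/2}T_j^+X_j\big)\le Cn\,\frac{\theta KP+K\sqrt{\theta P\log K}}r .\label{L3}
\end{align}
\end{lemma}

Substitute~\eqref{five} into~\eqref{reduce}. Using~\eqref{J}, $\Sigma_j\succeq I$, $\theta\le1\le r$ and Lemma~\ref{leak}, we obtain Lemma~\ref{vol}. \hfill$\blacksquare$

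\section{Nonlinear Coding with Delayed CSIT}\label{nonlin}

In Section~\ref{ach}, each pairing stage doubles the variance of the symbols, so the energy needed for a given accuracy grows by a factor of order $K$. A nonlinear encoder can avoid most of this growth by splitting the symbols into digits.

\begin{theorem}\label{thm2}
For all $K\ge2$ and $P\ge1$,
\begin{equation}
Ke^{-C\sqrt{\log K}}\le\Csum(K,P)\le\frac K{H_K}\log(1+KP).
\end{equation}
For $0<\varepsilon\le1$ and $P\ge K^\varepsilon$, we have $\Csum\asymp K\log(1+P)/\log K$, with constants depending only on $\varepsilon$.
\end{theorem}

\begin{proof}
The upper bounds follow from Lemma~\ref{bc} and Fano's inequality. For the lower bounds, fix an integer $1\le\ell\le L$, and put
\[
m=2^\ell,\qquad S=2^{\lceil L/\ell\rceil},\qquad \alpha^2=256\,m^2L^2S .
\]
An integer vector $u$ is transmitted as $\alpha u$. The receivers compute
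\[
\frac{\sqrt L}{\alpha}\operatorname{Re}y=\sqrt L\,(\operatorname{Re}G)u+\frac{\sqrt L}\alpha\operatorname{Re}z\pmod 1 .
\]

\emph{Labels.} Let $q\ge m$ be a large power of two. Labels are matrices over $q^{-1}\mathbb Z/\mathbb Z$. The Fourier coefficient of $\sqrt L\operatorname{Re}g\bmod1$ at frequency $f$ is $e^{-\pi^2Lf^2}$, so its density is at least $1-3\cdot2^{-14L}$. Round the entries of $\sqrt L\operatorname{Re}G$ to the grid, and then modify this rule on a set of probability at most $3K^22^{-14L}$ so that the label is exactly uniform. This is possible because the law of $G$ has no atoms. Call a slot \emph{faulty} if its matrix lies in the modified set.

\emph{Opening stage.} In each of $N$ slots, every $\mathrm{Tx}_k$ sends a fresh uniform symbol $u_k\in\{0,\dots,m-1\}$. If the slot has label $B'$, give the item $u$ the label $B=B'-I/m$, which is again uniform. These items form a typical list of order $0$, and
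\begin{equation}\label{mod}
(B'u)_j-(Bu)_j=u_j/m\pmod1 .
\end{equation}

\emph{Pairing stages.} Run $L$ stages, applying Lemma~\ref{pair} to every current list in separate slots. Entries that are at most $m$ become at most $m^2$ after $\ell$ stages. After every $\ell$ stages, write each vector as $u=u^{(0)}+(m+1)u^{(1)}$, with all entries in $\{0,\dots,m\}$. Then
\begin{equation}\label{digits}
Bu=Bu^{(0)}+\big((m+1)B\big)u^{(1)}\pmod1 .
\end{equation}
Replace each list by two lists according to~\eqref{digits}. Since $m+1$ is odd, multiplication by $m+1$ permutes the labels, so both lists are typical. There are never more than $S$ lists, and the power never exceeds $P^*=\alpha^2m^4$.

\emph{Closing stage.} The final lists contain at most $SN$ integers in total, each at most $m^2$. The transmitters broadcast them in turn, using single-user codes of unit power. This takes at most $CS\ell N$ slots, and every receiver decodes with error probability tending to zero.

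\emph{Decoding.} For all but $o(N)$ opening slots, equations~\eqref{swap},~\eqref{mod} and~\eqref{digits} express $u_j/m$ through the final integers and at most $2LS$ observations from distinct slots. Each slot serves at most one opening slot. The expected fraction of opening slots affected by a faulty slot is therefore at most $6LSK^22^{-14L}\le1/16$.

The total noise has variance at most $L^2S/\alpha^2$. By Chebyshev's inequality, its magnitude reaches $1/(4m)$ with probability at most $1/16$. For large $q$, the total rounding error is below $1/(4m)$. So, for large $N$, the average symbol error probability of each user is at most $1/4$.

By Fano's inequality, each user obtains mutual information at least $c\ell N$ from at most $CLSN$ slots. Code over independent blocks, and stay silent for part of the time if $P<P^*$. This gives
\begin{equation}\label{nl}
\Csum\ge\frac{cK\ell}{LS}\min\Big\{1,\frac{P}{m^6L^2S}\Big\}.
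\end{equation}

Taking $\ell=\lceil\sqrt L\rceil$ proves the first lower bound. For $K^\varepsilon\le P\le K^2$, take $\ell=\lceil\varepsilon L/7\rceil$. Then $S$ and $m^6L^2/P$ are bounded in terms of $\varepsilon$, and~\eqref{nl} is of order $K$, as required. For $P\ge K^2$, use Theorem~\ref{thm1}.
\end{proof}

Comparing the two theorems gives the cost of linearity.

\begin{corollary}
As $K\to\infty$, the following hold, with constants that may depend on $\beta$.
\begin{enumerate}
\item For fixed $P\ge1$, $\Clin=K^{1/2+o(1)}$ and $\Csum=K^{1-o(1)}$.
\item For $P=K^\beta$ with $0<\beta<1$, $\Clin\asymp K^{(1+\beta)/2}$ and $\Csum\asymp K$.
\item For $P=K$, $\Clin\asymp K\log\log K/\log K$ and $\Csum\asymp K$.
\item For $P\ge K^\beta$ with $\beta>1$, $\Clin\asymp\Csum\asymp K\log P/\log K$.
\end{enumerate}
\end{corollary}

\section{Concluding Remarks and Future Directions}

With delayed CSIT, a DoF analysis predicts the linear sum rate of a large interference network only when the SNR exceeds the number of users. Well below that level, linear coding obeys a square-root law and falls polynomially short of capacity.

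Two gaps remain at fixed SNR. The first is the factor $(\log K)^{1/4}$ in Theorem~\ref{thm1}. It comes only from the maximum of the Rayleigh gains in~\eqref{max}, and we expect that it can be removed.

\begin{conjecture}
$\Clin(K,P)\asymp\Psi(K,P)$ for all $K\ge2$ and $P\ge1$.
\end{conjecture}

The second is that Theorem~\ref{thm2} determines the sum capacity at fixed SNR only within a factor $e^{O(\sqrt{\log K})}$. It would also be useful to extend the Volume Inequality to $X$ networks, and to reduce the very long block lengths that our schemes share with ergodic alignment.

\appendices
\section{Proof of Lemma~\ref{leak}}\label{appA}

We first record three second-moment formulas. Let $X$ be any matrix with $n$ bounded rows $\xi(t)$, where $\xi(t)$ is $\F_t$-measurable.

The block row $\Sigma_j^{-1/2}[G_{jk}V_k]_{k\ne j}$ has norm at most one. The phases $\phi_{jk}(t)$ are independent and centered given $\F_t$, so cross terms vanish in expectation. With~\eqref{A}, this gives
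\begin{equation}\label{m1}
\E\|\Sigma_j^{-1/2}T_jX\|_F^2\le\sum_{k\ne j}\E\|A_k^*\Phi_{jk}X\|_F^2\le\sum_t\E\,Z(t)|\xi(t)|^2 .
\end{equation}
Since $\operatorname{Var}|g|\le1$, inequality~\eqref{kappa} gives
\begin{equation}\label{m2}
\E\|T_j^0X\|_F^2\le\sum_{t,k}\E\,|v_k(t)|^2|\xi(t)|^2 .
\end{equation}
Row $s$ of $T_j^+X$ is a sum over $t>s$ and $k\ne j$ of $\phi_{jk}(t)$ times an $\F_t$-measurable vector. These terms are orthogonal given $\F_s$. Hence, for every $\F_s$-measurable $w\ge0$,
\begin{equation}\label{m3}
\E\,w\,|(T_j^+X)(s)|^2=\sum_{t>s}\sum_{k\ne j}\E\,w\,|g_{jk}(s)|^2|v_k(s)a_k(t)^*|^2|\xi(t)|^2 .
\end{equation}
We also use the power constraint in the form $\sum_{t,k}\E|v_k(t)|^2\le nKP$.

\subsection{Proof of~\eqref{L1}}

All $\xi_j(t)$ vanish when $Z(t)>3r$. Summing~\eqref{m1} and~\eqref{m2} over $j$ and using~\eqref{X} gives the bounds $3r\rho n$ and $\rho nKP$, respectively.

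It remains to bound $D_j'$. Idle slots contribute nothing. In any other slot, row $t$ of $D_j'$ equals $d_j(t)$ if $(j,t)$ is uncovered or $Z(t)>3r$, and it is zero otherwise.

If $(j,t)$ is uncovered, then $\log(1+q_j/\lambda)>r/2$. So $|d_j|^2\le\lambda\le2|v_j(t)|^2/r$.

For the event $Z>3r$, note that $\sum_j|d_j|^2\le\lambda Z$ by~\eqref{d}. Given $\G^{t-1}$, the variable $Z$ has mean $\bar Z\le2r$ and variance $\sum_kp_k^2\le r$. On this event $Z\le3(Z-\bar Z)^2/r$, so
\[
\E\big[\lambda Z\,\mathbf 1\{Z>3r\}\mid\G^{t-1}\big]\le3\lambda\le\frac3r\sum_k|v_k(t)|^2 ,
\]
where the last step uses~\eqref{level}. Thus $\sum_j\E\|D_j'\|_F^2\le5nKP/r$.

\subsection{Proof of~\eqref{L2}}

This term is the leakage into later slots. A transmitter sees the past phases and can aim its later energy at the directions with the most leakage. We show that there are very few such directions.

Fix $k$. Let $\Xi_k=[\Phi_{jk}X_j]_{j\ne k}$ be the matrix formed by placing these blocks side by side, and let $\zeta(t)$ be its $t$-th row. Put $B_t=\zeta(t)^*\zeta(t)/\rho$. Independence of the phases makes $\E[B_t\mid\F_t]$ block diagonal, with blocks $\xi_j(t)^*\xi_j(t)/\rho$. By~\eqref{X},
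\[
0\preceq B_t\preceq I,\qquad \sum_t\E[B_t\mid\F_t]\preceq\frac4{3r}I .
\]

We use the following case of~\cite[Lemma 2.1]{Tropp}. If the $d\times d$ matrices $B_t$ are $\F_{t+1}$-measurable and $0\preceq B_t\preceq I$, then for $\tau>0$,
\[
\E\tr\exp\Big(\tau\sum_tB_t-(e^\tau-1)\sum_t\E[B_t\mid\F_t]\Big)\le d .
\]
The hypothesis of that lemma, $\log\E[e^{\tau B_t}\mid\F_t]\preceq(e^\tau-1)\E[B_t\mid\F_t]$, holds because $e^{\tau B_t}\preceq I+(e^\tau-1)B_t$. With $\tau=\log r$ and $d\le2nK$, monotonicity of the trace exponential gives
\begin{equation}\label{tr}
\E\tr\exp\big(\tau\,\Xi_k^*\Xi_k/\rho\big)\le2e^{4/3}nK\le8nK .
\end{equation}

A superscript $<s$ denotes the rows before time $s$. We build an orthonormal set $\mathcal E_k$ causally, starting from the empty set. Before slot $s$, as long as there is a unit vector $e$ orthogonal to the current set with $|\Xi_k^{<s}e|^2>6\rho$, add such a vector. Let $Q_k(s)$ be the projection onto the span of the set at that point. It depends only on $\G^{s-1}$, and
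\begin{equation}\label{freeze}
\|\Xi_k^{<s}(I-Q_k(s))\|^2\le6\rho .
\end{equation}
Every $e$ in the final set $\mathcal E_k$ has $|\Xi_ke|^2>6\rho$. By Jensen's inequality, each contributes at least $r^6$ to the trace in~\eqref{tr}. Since $r\ge\sqrt K$,
\begin{equation}\label{few}
\E|\mathcal E_k|\le8nK/r^6\le8n/K^2 .
\end{equation}

Put $w_k(s)=v_k(s)(A_k^{<s})^*\Xi_k^{<s}$, which depends only on $\G^{s-1}$. Row $s$ of $T_j^-X_j$ is $\sum_{k\ne j}g_{jk}(s)[w_k(s)]_j$, where $[\cdot]_j$ denotes the $j$-th block. Split
\[
w_k(s)=w_k(s)(I-Q_k(s))+w_k(s)Q_k(s),
\]
and write $T_j^-X_j=Y_j'+Y_j''$ accordingly. The gains at time $s$ are independent, centered and independent of $\G^{s-1}$. By~\eqref{A} and~\eqref{freeze},
\[
\sum_j\E\|Y_j'\|_F^2=\sum_{s,k}\E|w_k(s)(I-Q_k(s))|^2\le6\rho nKP .
\]
Similarly, $\|\Xi_k\|^2\le36K/r^2\le36$ gives $\sum_j\E\|Y_j''\|_F^2\le36nKP$.

All rows of $Y_j''$ lie in the span of the vectors $[e^*]_j$ with $e\in\mathcal E_k$ and $k\ne j$. By~\eqref{few}, $\sum_j\E\operatorname{rank}Y_j''\le8n$. Using~\eqref{J}, the bound $\|Y\|_1\le\sqrt{\operatorname{rank}Y}\,\|Y\|_F$ and Cauchy--Schwarz, we get
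\[
\sum_j\E J\big(\sqrt\theta\,T_j^-X_j\big)\le Cn\Big(\frac{\theta KP}r+\sqrt{\theta KP}\Big).
\]
Since $2\sqrt{\theta KP}\le r+\theta KP/r$, this proves~\eqref{L2}.

\subsection{Proof of~\eqref{L3}}

This term is the leakage into earlier slots, where it is itself masked by interference. Let $U_j$ be the diagonal projection onto the slots $s$ with $(j,s)$ uncovered. Let $\Lambda=\operatorname{diag}(\lambda(s))$, $R_j=(I-U_j)\Lambda^{1/2}$ and $Y_j=\Lambda^{-1/2}T_j^+X_j$. Then
\begin{equation}\label{split}
T_j^+X_j=U_jT_j^+X_j+R_jY_j .
\end{equation}

Idle slots give zero rows, and any other slot has at most one uncovered $j$. Being covered at time $s$ is determined by $\G^{s-1}$. So~\eqref{m3}, $|\xi_j(t)|^2\le\rho$ and $\|A_k\|\le1$ give
\begin{equation}\label{unc}
\sum_j\E\|U_jT_j^+X_j\|_F^2\le\rho nKP .
\end{equation}

Next, apply~\eqref{m3} with $w=1/\lambda(s)$, sum over $j$, and use~\eqref{X} and~\eqref{A}:
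\begin{equation}\label{max}
\sum_j\E\|Y_j\|_F^2\le\rho\sum_{s,k}\E\Big[p_k(s)\max_{j\ne k}|g_{jk}(s)|^2\Big]\le27nH_K .
\end{equation}
The last step holds because $p_k(s)$ depends only on $\G^{s-1}$, $\sum_kp_k(s)\le r$, and the maximum of $K$ independent unit exponentials has mean $H_K$.

Finally, we bound $\Sigma_j^{-1/2}R_j$. By~\eqref{Delta}, $R_j=\Delta_j\Gamma_j$ for a diagonal matrix $\Gamma_j$ whose $t$-th entry is $\F_t$-measurable and lies in $[0,3/r]$. Thus
\[
R_j=T_j\Gamma_j-(T_j^0+T_j^-+T_j^+)\Gamma_j .
\]
By~\eqref{m1} and $\E Z\le2r$, we have $\E\|\Sigma_j^{-1/2}T_j\Gamma_j\|_F^2\le18n/r$. Taking $X=I$ in~\eqref{m2} and~\eqref{m3} shows that $\E\|T_j^0\|_F^2$ and $\E\|T_j^+\|_F^2$ are at most $nKP$. Averaging row $s$ over the gains at time $s$ gives
\[
\E\|T_j^-\|_F^2=\sum_{s}\sum_{t<s}\sum_{k\ne j}\E|v_k(s)a_k(t)^*|^2\le nKP .
\]
Since $r\le KP$, it follows that $\E\|\Sigma_j^{-1/2}R_j\|_F^2\le CnKP/r^2$ for each $j$. By~\eqref{J}, the bound $\|AB\|_1\le\|A\|_F\|B\|_F$, Cauchy--Schwarz and~\eqref{max},
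\[
\sum_j\E J\big(\sqrt\theta\,\Sigma_j^{-1/2}R_jY_j\big)
\le\sqrt\theta\,\Big(\frac{CnK^2P}{r^2}\Big)^{1/2}(27nH_K)^{1/2}
\le\frac{CnK\sqrt{\theta P\log K}}r .
\]
Together with~\eqref{split},~\eqref{unc} and~\eqref{J}, this proves~\eqref{L3}. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{bc}}\label{appB}

Rescale so that the noise has unit variance and the power is $P/\sigma^2$. Number the users $1,\dots,K'$, and let a subscript $[j]$ denote the first $j$ users. Put
\[
e_j=h(y_{[j]}\mid W_{[j-1]},\G^n)-nj\log(\pi e),\qquad
f_j=h(y_{[j]}\mid W_{[j]},\G^n)-nj\log(\pi e)\ge0 .
\]
The messages are independent, so $I(W_j;y_j\mid\G^n)\le e_j-f_j$.

We claim that $e_{j+1}/(j+1)\le f_j/j$. Fix $t$, and let $U$ consist of $W_{[j]}$, $\G^{t-1}$ and the outputs of receivers $1,\dots,j+1$ before time $t$. The pair $(U,x(t))$ is independent of $G(t)$, whose rows are i.i.d. Therefore $h(y_{\mathcal S}(t)\mid U,G(t))$ depends only on the size of the receiver set $\mathcal S$. By submodularity of entropy, it is concave in that size. Hence
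\[
\frac{h(y_{[j+1]}(t)\mid U,G(t))}{j+1}\le\frac{h(y_{[j]}(t)\mid U,G(t))}{j}.
\]
Removing the past outputs of receiver $j+1$ from the conditioning can only increase the right side. Gains after time $t$ are independent of all the variables involved. Summing over $t$ proves the claim.

The claim makes the following sum telescope:
\[
\sum_j\frac{I(W_j;y_j\mid\G^n)}j\le\sum_j\frac{e_j-f_j}j\le e_1\le n\log\Big(1+\frac{K'P}{\sigma^2}\Big).
\]
The last step uses the Gaussian entropy bound, the independence of the inputs given $\G^n$, the independence of $x(t)$ and $G(t)$, and Jensen's inequality. Averaging over all numberings of the users completes the proof. \hfill$\blacksquare$

\end{document}
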